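\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}

\def\SS{{\mathbb S}}
\def\OO{{\mathbb O}}
\def\CC{{\mathbb C}}
\def\LL{{\mathbb L}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\cO{\mathcal{O}}
\def\ra{\rightarrow}

\begin{document}

\title{Four Fano manifolds and their discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Iliev and Manivel that suitable
linear sections of $\OO\PP^2$, $\SS_{12}$, $G(2,10)$ and $\SS_{14}$ have
middle Hodge numbers of Calabi-Yau type. The proof computes no cohomology
of homogeneous bundles, and it identifies the rational Hodge structure itself.
\end{abstract}

\maketitle

\section{Introduction}

A good way to understand an intersection of a few quadrics is to look at
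the singular members of the linear system that defines it. A quadric has at
most one independent vanishing cycle, and for this reason the cohomology of
the intersection is governed by the discriminant. We show that the same
mechanism accounts for the special series of Fano manifolds found by Iliev
and Manivel \cite{im}.

These manifolds $X$ are linear sections of the Cayley plane, of the
Grassmannian $G(2,10)$, and of two spinor varieties. The main theorem about
them \cite[Theorem 4.4]{im} says that their non-zero middle Hodge numbers
are $1,m,m,1$, where $m$ is the number of moduli. Its proof combines Koszul
and conormal complexes with a vanishing statement \cite[Lemma 5.1]{im}, to be
checked by Bott's theorem. For $\SS_{14}$ alone, that statement involves
$148$ irreducible bundles. Iliev and Manivel also attach to $X$ a simpler
variety $X^*$ with the same middle Hodge numbers: a cubic sevenfold, a double
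quartic fivefold, a quintic threefold or a double octic threefold.

We prove directly that $X$ and $X^*$ have the same rational Hodge structure
in middle degree, up to a twist, and read off the Hodge numbers on $X^*$
(Theorem \ref{main}). The point is that the linear system defining $X$ has a
{\it smooth} discriminant. The complement then has cyclic fundamental group,
which leaves room for only one vanishing cycle. It remains to project the
universal hyperplane section onto its two factors. The only case by case
argument is a piece of linear algebra about Hessians, given in full in the
Appendix. Otherwise we use general theorems of Bertini, Lefschetz, Deligne,
Fulton-Hansen and Griffiths-Steenbrink. We need no result of \cite{im} and no
classification of orbits.

The ingredients have a history. The comparison of the two projections is the
Cayley trick. It was applied to quadrics by Terasoma \cite{te} and by Nagel
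\cite{na}, whose work displays the same dichotomy between even and odd
dimensions as ours. Borisov \cite{bo} carried it out in the Grothendieck
ring for $G(2,7)$, and Laterveer \cite{la} used it to compare the motives of
dual sections of Grassmannians of lines and of Pfaffians. For $G(2,10)$, Segal
and Thomas \cite{st} embedded the derived category of $X^*$ into that of $X$.
So the link between $X$ and $X^*$ is not new for the Grassmannian, but we know
of no earlier argument that covers the whole series. Finally, the idea that a
mildly singular dual variety goes with few vanishing cycles is due to Zak;
see \cite{lv}.

\section{The discriminant}

\subsection{The four varieties}

Let $\Sigma\subset\PP V=\PP^N$ be one of the following complex homogeneous
varieties, in its minimal embedding. Its dimension is $e$ and its index is
$r$, so that $K_\Sigma=\cO_\Sigma(-r)$. We let
$$c=e-r,\qquad k=r-c=2r-e,\qquad d=2r/k.$$
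$$\begin{array}{ccccccccc}
\Sigma & e & r & c & k & d & N & \dim Aut(\Sigma) & m\\
\OO\PP^2 & 16 & 12 & 4 & 8 & 3 & 26 & 78 & 84\\
\SS_{12} & 15 & 10 & 5 & 5 & 4 & 31 & 66 & 90\\
G(2,10) & 16 & 10 & 6 & 4 & 5 & 44 & 99 & 101\\
\SS_{14} & 21 & 12 & 9 & 3 & 8 & 63 & 91 & 149
\end{array}$$

\medskip
We fix a general linear system $P=\PP^k\subset\PP V^\vee$ of hyperplane
sections $Y_t\subset\Sigma$. Its base locus $X$ is a general linear section of
codimension $k+1=r-c+1$. It is smooth, of dimension $n=2c-1$. The last column
of the table is the number of moduli as computed in \cite{im},
$$m=\dim G(k+1,V^\vee)-\dim Aut(\Sigma).$$

If a hyperplane section is singular at $x$, the quadratic part of its local
equation is a quadratic form on $T_x\Sigma$, defined up to scale. We call such
a form a {\it Hessian}.

\begin{lemm}\label{hess}
The general Hessian is non-degenerate. Every degenerate Hessian has a kernel of
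dimension at least $k$.
\end{lemm}

The proof is in the Appendix.

\subsection{Smoothness and degree}

Let $D\subset P$ be the set of those $t$ for which $Y_t$ is singular.

\begin{prop}\label{disc}
The discriminant $D$ is a smooth hypersurface of degree $d$. For $t\in D$, the
section $Y_t$ has a single singular point. This point is a node, and it is
given by a morphism $D\ra\Sigma$.
\end{prop}

\proof
Let $I\subset\Sigma\times\PP V^\vee$ be the variety of pairs $(x,t)$ such that
$Y_t$ is singular at $x$. It is a projective bundle over $\Sigma$, of total
dimension $N-1$. Let $q:I\ra\PP V^\vee$ be the projection. If $f$ is a local
equation of $Y_t$, the fiber $q^{-1}(t)$ is defined by $f=df=0$. Hence the
kernel of $dq$ at $(x,t)$ is the kernel of the Hessian, as in \cite{ka}.

By Lemma \ref{hess}, $q(I)$ is a hypersurface, and $dq$ has rank at most
$N-1-k$ wherever it is not injective. By generic smoothness
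\cite[III.10.6]{ha}, the image of the ramification locus has dimension at most
$N-1-k$. So the general $k$-plane $P$ misses it.

By Bertini's theorems \cite[\S 1]{fl}, $q^{-1}(P)$ is smooth and irreducible of
dimension $k-1$. We have just seen that its map to $P$ is unramified. Now an
unramified morphism from an irreducible projective variety of dimension greater
than $k/2$ to $\PP^k$ is a closed embedding, by a theorem of Fulton and Hansen
(\cite{fh}, \cite[\S 5]{fl}). This applies since $k\ge 3$. Thus
$q^{-1}(P)\simeq D$, which proves everything except the value of the degree.

Let $H$ and $h$ be the pull-backs to $D$ of the hyperplane classes of $\Sigma$
and $P$. Over $D$, the Hessian is an isomorphism
$T\Sigma\ra\Omega^1_\Sigma(H+h)$. Taking determinants, we get
$$2rH=e(H+h).$$
Next, evaluating linear forms at the node defines a map
$TP_{|D}\ra\cO_D(H+h)$. It is surjective, because all the $Y_t$ are smooth
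along the transverse intersection $X$, so that no node lies on $X$. It kills
$TD$, as one sees by differentiating the identity $f_t(x_t)=0$ at the node
$x_t$. So the normal bundle of $D$ has class $H+h$, that is,
$(\deg D)h=H+h$. The two relations give $2r(\deg D-1)=e\deg D$, whence
$\deg D=2r/k$. \qed

\medskip\noindent {\it Remark}. The smoothness and the degree of $D$ are also
known from the classification of orbits \cite[Lemma 4.2]{im}, which for
spinors is due to Igusa \cite{ig} and Popov \cite{po}.

\medskip
Following \cite{im}, we let $X^*=D$ if $e$ is even. If $e$ is odd, then $d$ is
even, and we let $X^*$ be the double cover of $P$ branched over $D$. The variety
$X^*$ is smooth, of odd dimension $\nu=7,5,3,3$ respectively.

\section{The family of hyperplane sections}

\subsection{A product formula}

Cohomology has rational coefficients. Direct sums of polarizable rational
Hodge structures form a semisimple category, whose Grothendieck ring is graded
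by the weight. By Deligne's theory \cite{de}, any variety $Z$ has a class
$$[Z]=\sum_i(-1)^i[Gr^W H^i_c(Z)]$$
in this ring. It is additive for partitions into locally closed subvarieties,
and multiplicative for products. We write $\LL=[\QQ(-1)]$ for the class of
the affine line. The following fact is standard.

\begin{lemm}\label{prod}
Let $Z\ra B$ be a smooth projective morphism to a smooth connected
quasi-projective variety. Suppose that the monodromy group $\Gamma$ of
$H^*(Z_b)$ is finite, and let $B'\ra B$ be the associated Galois cover. Then,
as graded mixed Hodge structures,
$$H^*_c(Z)\simeq\big(H^*_c(B')\otimes H^*(Z_b)\big)^\Gamma.$$
In particular $[Z]=[B][Z_b]$ if $\Gamma$ is trivial.
\end{lemm}

\proof
The family $Z'=Z\times_BB'$ has trivial monodromy. The invariant cycle theorem
\cite[II, 4.1.1]{de} says that every invariant class on a fiber extends to a
smooth compactification of the total space. So the $\Gamma$-equivariant
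restriction map $W_iH^i(Z')\ra H^i(Z_b)$ is onto. By semisimplicity it has a
section which is a morphism of Hodge structures, and by averaging we make this
section equivariant. The Leray-Hirsch theorem then gives an equivariant
isomorphism $H^*(B')\otimes H^*(Z_b)\simeq H^*(Z')$ of mixed Hodge structures.
Apply Poincar\'e duality and take invariants. \qed

\subsection{Vanishing cycles}

Let $U=P\setminus D$. A general line in $P$ is a general pencil of hyperplane
sections, hence a Lefschetz pencil. Choose in it a nodal member $Y_0$ and a
nearby smooth member $Y_t$. Let $A\subset H^*(Y_t)$ be the image of
$H^*(\Sigma)$. The monodromy acts trivially on $A$. Since $H^*(\Sigma)$ is
spanned by Schubert classes, $[\Sigma]$ and $[A]$ are polynomials in $\LL$.

\begin{lemm}\label{fibers}
The fibers are as follows.
\begin{enumerate}
\item If $e$ is even, then $H^*(Y_t)=A$, and $[Y_0]=[A]+\LL^j$ for some $j$.
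\item If $e$ is odd, then $H^*(Y_t)=A\oplus\QQ\delta$, where $\delta$ has degree
$e-1$ and a generator of the cyclic group $\pi_1(U)$ sends $\delta$ to
$-\delta$. Moreover $[Y_0]=[A]$.
\end{enumerate}
\end{lemm}

\proof
We use classical Lefschetz theory \cite[Chapters 2 and 3]{vo}. The space
$H^*(Y_t)$ is the orthogonal direct sum of $A$ and of the span of the vanishing
cycles $\delta_i\in H^{e-1}(Y_t)$ of the pencil. The corresponding meridians of
$D$ act by
$$T_i(a)=a\pm\langle a,\delta_i\rangle\delta_i.$$
This map is unipotent if $e$ is even. If $e$ is odd, then
$\langle\delta_i,\delta_i\rangle=\pm2$ and $T_i$ is the reflection in
$\delta_i$.

Since $D$ is a smooth hypersurface in $\PP^k$ with $k\ge2$, the group
$\pi_1(U)$ is cyclic of order $d$, and all the meridians represent the same
generator \cite[Chapter 4, \S 1]{di}. So the $T_i$ are all equal, and have
finite order. If $e$ is even they must be the identity, and then all the
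$\delta_i$ vanish by Poincar\'e duality. If $e$ is odd, all the $\delta_i$ span
the same line. This proves the assertions about $Y_t$.

Up to homotopy, $Y_0$ is obtained from $Y_t$ by attaching an $e$-cell along a
vanishing sphere, of class $\delta$ say. So we have an exact sequence
$$0\ra H^{e-1}(Y_0)\ra H^{e-1}(Y_t)
\xrightarrow{\langle\cdot,\delta\rangle}\QQ\ra H^e(Y_0)\ra H^e(Y_t)\ra0,$$
and the specialization map $H^*(Y_0)\ra H^*(Y_t)$ is bijective in the other
degrees. This map commutes with restriction from $\Sigma$.

If $e$ is odd, specialization is injective with image $A$. Thus $H^*(Y_0)$ and
$A$ are the same quotient of $H^*(\Sigma)$, and $[Y_0]=[A]$. If $e$ is even,
specialization maps onto $A$, and its kernel is a line in degree $e$. The image
of $H^*(\Sigma)$ in $H^*(Y_0)$ then has codimension at most one. Since a mixed
Hodge structure of dimension one is some $\QQ(-j)$, we get
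$[Y_0]=[A]+\LL^j$. \qed

\section{Linear sections}

We can now prove the theorem. Assertions (1) and (3) together are
\cite[Theorem 4.4]{im}.

\begin{theo}\label{main}
Let $X$ be a general linear section of $\Sigma$ of codimension $r-c+1$.
\begin{enumerate}
\item The primitive cohomology of $X$ is concentrated in degree $n$: the
restriction map $H^i(\Sigma)\ra H^i(X)$ is onto for $i\ne n$.
\item The rational Hodge structures $H^n(X)$ and $H^\nu(X^*)$ are isomorphic up
to a Tate twist.
\item One has $h^{c,c-1}(X)=m$, $h^{c+1,c-2}(X)=1$, and $h^{p,n-p}(X)=0$ for
$p>c+1$.
\end{enumerate}
\end{theo}

\proof
(1) This is the weak Lefschetz theorem for $i<n$, and follows for $i>n$ by the
hard Lefschetz theorem on $X$. In particular the odd cohomology of $X$ is
reduced to $H^n(X)$.

\smallskip
(2) Let $Y=\{(x,t)\in\Sigma\times P,\ x\in Y_t\}$. The projection to $\Sigma$
is a Zariski locally trivial $\PP^{k-1}$-bundle over $\Sigma\setminus X$, and
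the preimage of $X$ is $X\times\PP^k$. Hence
\begin{equation}\label{first}
[Y]=[\PP^{k-1}][\Sigma]+\LL^k[X].
\end{equation}

Now project to $P$, and write $[Y]=[Y_U]+[Y_D]$. By Proposition \ref{disc}, the
nodes form a section of $Y_D\ra D$. The blow-up of $Y_D$ along this section and
its exceptional divisor are both smooth and projective over $D$. Moreover $D$
is simply connected, being a smooth hypersurface of dimension at least two.
Applying Lemma \ref{prod} to these two families, we get $[Y_D]=[D][Y_0]$ by
additivity.

If $e$ is even, Lemmas \ref{prod} and \ref{fibers} give $[Y_U]=[U][A]$, and
therefore
\begin{equation}\label{even}
[Y]=[P][A]+\LL^j[X^*].
\end{equation}
If $e$ is odd, the monodromy defines the unique connected double cover of $U$,
which is $U'=X^*\setminus D$. The anti-invariant part of $H^*_c(U')$ has class
$[U']-[U]=[X^*]-[P]$, and the line $\QQ\delta$ has class $\LL^j$ with
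$j=(e-1)/2$. So the same lemmas give
\begin{equation}\label{odd}
[Y]=[P][A]+\LL^j([X^*]-[P]).
\end{equation}

Compare the terms of odd weight in (\ref{first}) with those in (\ref{even}) or
(\ref{odd}). Polynomials in $\LL$ do not contribute, and by the Lefschetz
theorem $X^*$ has odd cohomology only in degree $\nu$. We are left with
$$\LL^k[H^n(X)]=\LL^j[H^\nu(X^*)],$$
and the claim follows by semisimplicity.

\smallskip
(3) Let $F$ be an equation of $D$. Then $X^*$ is the hypersurface $F=0$ in
$\PP^k$, or the hypersurface $y^2=F$ in $\PP(1^{k+1},d/2)$. In both cases it has
degree $d$ and Jacobian ring
$$R=\CC[x_0,\ldots,x_k]/(\partial_0F,\ldots,\partial_kF).$$
Since $\nu$ is odd, the theorem of Griffiths and Steenbrink \cite{gr,ste} reads
$$h^{\nu-i,i}(X^*)=\dim R_{(i+1)d-w},$$
where $w$ is the sum of the weights. Here $w=9,8,5,8$, which is always $ad$ if
we write $\nu=2a+1$. So $h^{\nu-i,i}(X^*)$ is zero for $i<a-1$, is one for
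$i=a-1$, and is $\dim R_d$ for $i=a$. The partial derivatives of $F$ form a
regular sequence of forms of degree $d-1\ge2$, so they have no linear syzygy.
Hence
$$\dim R_d=\binom{k+d}{d}-(k+1)^2=84,\ 90,\ 101,\ 149$$
respectively, which is $m$. By (2), the non-zero Hodge numbers of $H^n(X)$ are
the four central ones, and they are $1,m,m,1$. \qed

\medskip\noindent {\it Remark}. By (2), the intermediate Jacobians of $X$ and
$X^*$ are isogenous. Iliev and Manivel expect them to be isomorphic, which our
argument with rational coefficients does not decide.

\medskip\noindent {\it Remark}. The other theorem of Iliev and Manivel
\cite[Theorem 2.2]{im} is independent of the above. It says that intermediate
Jacobians of manifolds of Calabi-Yau type form an integrable system. We recall
the short argument for completeness; it is that of Donagi and Markman
\cite{dm}, and we claim no novelty for it. Consider a versal family, with smooth
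base, of compact K\"ahler manifolds $M$ of dimension $2a+1$. Suppose that
$F^{a+2}H^{2a+1}(M,\CC)$ is a line, and that contraction with a generator
$\omega$ is an isomorphism $H^1(M,TM)\ra H^{a+1,a}(M)$. Let $B_*$ be the space
of pairs $(M,\omega)$. By Griffiths transversality, $\nabla\omega$ maps $TB_*$
to $F^{a+1}$. It is an isomorphism, being the identity on the vertical line
$F^{a+2}$ and the contraction on the quotient. Its transpose
$(F^{a+1})^\vee\simeq\Omega^1_{B_*}$ takes a locally constant integral cycle
$\gamma$ to the closed form $d\int_\gamma\omega$. Translations by closed forms
preserve the symplectic form of the cotangent bundle. This form therefore
descends to the relative intermediate Jacobian, and the fibers are Lagrangian.

\section{Appendix: Proof of Lemma \ref{hess}}

By homogeneity we may work at the origin of the standard affine chart of
$\Sigma$. In this chart the coordinates of the embedding are homogeneous
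polynomials, and the Hessians are the linear combinations of those of degree
two.

\medskip\noindent
{\it First case: $\Sigma=G(2,10)$, $k=4$}. The chart is
$(a,b)\mapsto[1,a,b,a\wedge b]$, with $a,b\in\CC^8$. The Hessians are the
functions $\phi(a,b)$, where $\phi$ is a skew-symmetric form on $\CC^8$. The
kernel is $\ker\phi\oplus\ker\phi$. It is zero for general $\phi$, and its
dimension is always a multiple of four.

\medskip\noindent
{\it Second case: $\Sigma=\OO\PP^2$, $k=8$}. The chart is
$(a,b)\mapsto[1,a,b,|a|^2,|b|^2,a\bar b]$, where $a,b$ are complex octonions
and $|a|^2=a\bar a$ (see e.g. \cite[\S 3.1]{im2}). The Hessians are the forms
$$\alpha|a|^2+\beta|b|^2+2\langle z,a\bar b\rangle,\qquad
\alpha,\beta\in\CC,\quad z\in\OO.$$
The kernel is defined by the equations $\alpha a+zb=0$ and
$\beta b+\bar za=0$. Since $\bar z(zx)=z(\bar zx)=|z|^2x$, they imply that
$\alpha\beta-|z|^2$ kills $a$ and $b$. So the kernel is zero outside the
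irreducible quadric $\alpha\beta=|z|^2$. On this quadric, if $\alpha\ne0$, the
second equation follows from the first and the kernel has dimension eight. By
semicontinuity, it has dimension at least eight on the whole quadric.

\medskip
For $\SS_{2l}$ the chart is $\omega\mapsto\exp(\omega)\in\wedge^{even}\CC^l$,
with $\omega\in\wedge^2\CC^l$ \cite{ch}. The Hessians are the forms
$\phi\wedge\omega\wedge\omega$, with $\phi\in\wedge^{l-4}\CC^l$, and their
kernels are
$$K_\phi=\{\omega\in\wedge^2\CC^l,\ \phi\wedge\omega=0\}.$$
We will use the linear Lefschetz lemma: if $\dim W=2\rho$, the product with a
non-degenerate element of $\wedge^2W$ is injective on $\wedge^iW$ for $i<\rho$.

\medskip\noindent
{\it Third case: $\Sigma=\SS_{12}$, $k=5$}. If $\phi\in\wedge^2\CC^6$ is
non-degenerate, then $K_\phi=0$ by the Lefschetz lemma. Otherwise
$\phi\in\wedge^2M$ for a subspace $M$ of dimension four. Then $\phi$ maps
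$\wedge^2M$ to the line $\wedge^4M$, so that $\dim K_\phi\ge5$.

\medskip\noindent
{\it Fourth case: $\Sigma=\SS_{14}$, $k=3$}. Call $\phi\in\wedge^3\CC^7$
{\it special} if it belongs to $(\wedge^2M)\wedge\CC^7$ with $\dim M=4$, or to
$\wedge^3W$ with $\dim W=6$. In the first case $\phi$ maps $\wedge^2M$ to
$(\wedge^4M)\wedge\CC^7$, so $\dim K_\phi\ge6-3$. In the second case it maps
$\wedge^2W$ to $\wedge^5W$, so $\dim K_\phi\ge15-6$. The two types depend on at
most $12+22$ and $6+20$ parameters, while $\dim\wedge^3\CC^7=35$. So the
general $\phi$ is not special, and it suffices to prove that $\phi$ is special
whenever $K_\phi\ne0$.

Let $\omega\in K_\phi$ have rank $2\rho>0$. Write $\CC^7=W\oplus W'$, with
$\omega$ non-degenerate in $\wedge^2W$. By the Lefschetz lemma, the component of
$\phi$ in $\wedge^iW\otimes\wedge^{3-i}W'$ vanishes for $i<\rho$. If $\rho=2$
or $3$, this says that $\phi$ is special. If $\rho=1$ and $w_1,w_2$ is a basis
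of $W$, it says that
$$\phi=w_1\wedge\alpha+w_2\wedge\beta+w_1\wedge w_2\wedge v,\qquad
\alpha,\beta\in\wedge^2W',\quad v\in W'.$$

View $\alpha$ and $\beta$ as skew-symmetric forms on the five dimensional dual
of $W'$. They have a common isotropic subspace of dimension three. Indeed, a
skew-symmetric form in odd dimension is degenerate. So we can choose $x\ne0$ in
$\ker\alpha$, then a four dimensional space $Z\ni x$ with $\beta(x,Z)=0$, and
then $y\in Z$ representing a non-zero vector in the kernel of $\alpha$ on
$Z/\CC x$. The kernel of $\beta(y,\cdot)$ on $Z$ contains a three dimensional
space through $x$ and $y$, and this space is isotropic for both forms.

Its annihilator is a two dimensional space $M'\subset W'$ such that
$\alpha,\beta\in M'\wedge W'$. Hence $\phi$ is special, with
$M=W\oplus M'$. \qed

\begin{thebibliography}{99}

\bibitem{bo} L. Borisov, {\it Class of the affine line is a zero divisor in the
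Grothendieck ring}, arXiv:1412.6194.

\bibitem{ch} C. Chevalley, {\it The algebraic theory of spinors}, Columbia
University Press, 1954.

\bibitem{de} P. Deligne, {\it Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES
{\bf 40} (1971), 5--57, and {\bf 44} (1974), 5--77.

\bibitem{di} A. Dimca, {\it Singularities and topology of hypersurfaces},
Springer, 1992.

\bibitem{dm} R. Donagi, E. Markman, {\it Cubics, integrable systems, and
Calabi-Yau threefolds}, Israel Math. Conf. Proc. {\bf 9} (1996), 199--221.

\bibitem{fh} W. Fulton, J. Hansen, {\it A connectedness theorem for projective
varieties, with applications to intersections and singularities of mappings},
Ann. of Math. {\bf 110} (1979), 159--166.

\bibitem{fl} W. Fulton, R. Lazarsfeld, {\it Connectivity and its applications
in algebraic geometry}, Lecture Notes in Math. {\bf 862} (1981), 26--92.

\bibitem{gr} P. Griffiths, {\it On the periods of certain rational integrals I,
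II}, Ann. of Math. {\bf 90} (1969), 460--541.

\bibitem{ha} R. Hartshorne, {\it Algebraic geometry}, Springer, 1977.

\bibitem{ig} J. Igusa, {\it A classification of spinors up to dimension
twelve}, Amer. J. Math. {\bf 92} (1970), 997--1028.

\bibitem{im} A. Iliev, L. Manivel, {\it Fano manifolds of Calabi-Yau type},
arXiv:1102.3623.

\bibitem{im2} A. Iliev, L. Manivel, {\it On cubic hypersurfaces of dimension
seven and eight}, arXiv:1102.3618.

\bibitem{ka} N. Katz, {\it Pinceaux de Lefschetz: th\'eor\`eme d'existence},
SGA 7 II, Expos\'e XVII, Lecture Notes in Math. {\bf 340} (1973).

\bibitem{la} R. Laterveer, {\it Motives and the Pfaffian-Grassmannian
equivalence}, J. London Math. Soc. {\bf 104} (2021).

\bibitem{lv} S. Lvovski, {\it On threefolds with the smallest nontrivial
monodromy group}, arXiv:2201.10911.

\bibitem{na} J. Nagel, {\it Cohomology of complete intersections of quadrics},
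arXiv:2305.14073.

\bibitem{po} V. Popov, {\it Classification of spinors of dimension fourteen},
Trans. Moscow Math. Soc. (1980), no. 1, 181--232.

\bibitem{st} E. Segal, R. Thomas, {\it Quintic threefolds and Fano
elevenfolds}, arXiv:1410.6829.

\bibitem{ste} J. Steenbrink, {\it Intersection form for quasi-homogeneous
singularities}, Compositio Math. {\bf 34} (1977), 211--223.

\bibitem{te} T. Terasoma, {\it Complete intersections of hypersurfaces: the
Fermat case and the quadric case}, Japan. J. Math. {\bf 14} (1988), 309--384.

\bibitem{vo} C. Voisin, {\it Hodge theory and complex algebraic geometry II},
Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
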